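\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cS}{\mathcal{S}}

\title{A Short Proof of a Near-Quadratic Bound\\ for 2-Weakly Compatible Split Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many splits can a 2-weakly compatible split system on $n$ taxa contain? Wu and Gr\"unewald proved the bound $O(n^{5/2})$ by discharging, and Wu improved it to $n^2\exp(O((\log\log n)^2))$ by a ball-covering argument. We give a short, self-contained counting proof of the stronger bound $O(n^2\log^2 n)$.
\end{abstract}

\section{Introduction}

Tur\'an-type problems, named after~\cite{Turan}, ask how large a combinatorial structure can be if a fixed substructure is excluded. For families of sets, they are studied under the name of forbidden configurations~\cite{AnsteeSali}. This note concerns such a problem for families of bipartitions, or \emph{splits}, of a finite set. A family of splits is \emph{2-weakly compatible} if there are no six elements on which four of its members induce the pattern
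\begin{equation}\label{eq:forbidden}
\{123|456,\ 124|356,\ 125|346,\ 126|345\}.
\end{equation}
Write $M(n)$ for the largest size of such a family on $n$ elements.

The splits of a cyclically ordered set into two arcs show that $M(n)\ge\binom n2$. Yang, Gr\"unewald and Wan~\cite{YGW} obtained an upper bound of order $n^4$, and the main theorem of Wu and Gr\"unewald~\cite{WG} is that $M(n)=O(n^{5/2})$. Their proof bounds the average degree of an associated digraph by two rounds of discharging and a case analysis around the vertices of degree six. Wu~\cite{Wu} then proved $M(n)\le n^2\exp(O((\log\log n)^2))$. That proof combines estimates for Hamming balls, a packing bound obtained by random sampling, and a recursion over scales. It also requires a quadratic bound for a second forbidden configuration, which has its own case analysis.

The following theorem implies both results.

\begin{theorem}\label{thm:main}
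For every $n\ge2$,
\[
M(n)\le 11\,n^2(1+\log n)^2.
\]
In particular, $M(n)=O(n^{5/2})$.
\end{theorem}

The proof has one new ingredient, Lemma~\ref{lem:fork}. Suppose that the smaller part $A$ of a split can be enlarged by a single element in three ways without leaving the system. Consider the parts that have the same size as $A$ and contain two given elements of $A$. With few exceptions, each is determined by its distance from $A$ and by which of the three added elements it contains. A double count then shows that there are few such sets $A$, and an induction on $n$ finishes the proof.

The remaining ingredients are known. The degree bound in Lemma~\ref{lem:degree} and the induction by averaging over a deleted element come from~\cite{WG}. Double counting over pairs of elements is used in both~\cite{WG} and~\cite{Wu}. We prove everything that we use.

\subsection{Background from phylogenetics}

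Removing an edge from an evolutionary tree divides the taxa into two groups, so a tree can be recorded as a family of splits~\cite{Buneman}. Data that fit no single tree call for larger families. Split decomposition~\cite{BandeltDress} recovers the so-called weakly compatible families from distances between taxa. Quartet-Net~\cite{YGW} uses weights on quartets, and 2-weak compatibility is the condition under which its reconstruction is consistent. Thus $M(n)$ limits the number of splits in the networks covered by that guarantee.

\subsection{Notation and terminology}

As in~\cite{WG}, we write $\#A$ for the cardinality of $A$, and abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. Logarithms are natural.

\section{Preliminaries}

Let $X$ be a set of $n\ge2$ elements. A split $A|B$ of $X$ is an unordered pair of complementary subsets, where $\emptyset|X$ is allowed. A \emph{split system} $\cS$ is a set of splits of $X$. Its \emph{restriction} $\cS|_Y$ to $Y\subseteq X$ consists of the splits $(A\cap Y)|(B\cap Y)$ with $A|B\in\cS$. Restriction preserves 2-weak compatibility.

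Call $A\subseteq X$ a \emph{side} if $A|(X\setminus A)\in\cS$. The complement of a side is again a side. Four sides form an \emph{obstruction} if at least two elements belong to all four, and each of the four has a \emph{private} element, meaning one that belongs to none of the other three. Labelling two common elements $1,2$ and the private elements $3,4,5,6$ gives the pattern~\eqref{eq:forbidden}. Hence a 2-weakly compatible system has no obstruction.

For $x\in X$, a split $A|B$ of $X-x$ has two extensions to $X$, namely $(A+x)|B$ and $A|(B+x)$. If both lie in $\cS$, then $A|B$ is called an \emph{$x$-pair}. The set of $x$-pairs is denoted by $\partial_x\cS$. The next identity is standard; see~\cite[Proposition~1]{WG}.

\begin{proposition}\label{prop:pairs}
For every $x\in X$, we have $\#\cS=\#(\cS|_{X-x})+\#\partial_x\cS$.
\end{proposition}

\begin{proof}
A member of $\cS|_{X-x}$ has two extensions in $\cS$ if it is an $x$-pair, and one otherwise.
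\end{proof}

\section{Forks in a split system}

In this section $\cS$ is a 2-weakly compatible split system on $X$. Our aim is to bound the total number of $x$-pairs.

\begin{theorem}\label{thm:pairs}
We have
\[
\sum_{x\in X}\#\partial_x\cS\le 2\,\#\cS+11\,n(n-1)\log n.
\]
\end{theorem}

For a side $A$, put
\[
N(A):=\{x\in X\setminus A: A+x\text{ is a side}\}.
\]

\begin{lemma}\label{lem:degree}
If $A$ is a side with $\#A\ge2$, then $\#N(A)\le3$.
\end{lemma}

\begin{proof}
Four distinct sides $A+x$ with $x\in N(A)$ would form an obstruction.
\end{proof}

A \emph{fork} is a side $A$ with $2\le\#A<n/2$ and $\#N(A)=3$.

\begin{lemma}\label{lem:fork}
Let $A$ be a fork with $t$ elements, and let $p,q\in A$ be distinct. Then at most $11(t-1)$ sides with $t$ elements contain both $p$ and $q$.
\end{lemma}

\begin{proof}
For such a side $B$, let $d=\#(A\setminus B)=\#(B\setminus A)$, so that $d\le t-2$. If $d=1$, then the element of $B\setminus A$ lies in $N(A)$, since otherwise $B$ and the three sides $A+x$ with $x\in N(A)$ form an obstruction. So at most $1+3(t-2)$ of these sides have $d\le1$. We show that \emph{for $d\ge2$, the side $B$ is determined by $d$ and $B\cap N(A)$}. This leaves at most $8(t-2)$ further sides, and the lemma follows.

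Let $B$ and $B'$ be such sides with the same $d\ge2$ and the same intersection with $N(A)$. Among the three elements of $N(A)$ there are two, say $a_1$ and $a_2$, that are both outside $B$ or both inside $B$. Put $(C,C')=(B,B')$ in the first case and $(C,C')=(X\setminus B,X\setminus B')$ in the second. Then $C$ and $C'$ are sides that avoid $a_1$ and $a_2$. They therefore lie in $A\cup D$, where
\[
D:=X\setminus(A+a_1+a_2).
\]
Their intersections with $A$ and $D$ have sizes $t-d$ and $d$ in the first case, and $d$ and $n-t-d$ in the second. Since $n-t-d\ge t-d\ge2$, in both cases
\begin{equation}\label{eq:sizes}
\#(C\cap A)=\#(C'\cap A)\ge2,\qquad \#(C\cap D)=\#(C'\cap D)\ge2.
\end{equation}
We claim that
\begin{align}
\#(C\cap C'\cap A)\ge2\ &\Longrightarrow\ C\cap D=C'\cap D,\label{eq:AD}\\
\#(C\cap C'\cap D)\ge2\ &\Longrightarrow\ C\cap A=C'\cap A.\label{eq:DA}
\end{align}
Suppose that~\eqref{eq:AD} fails. As $C\cap D$ and $C'\cap D$ are different sets of equal size, $D$ contains elements $c\in C\setminus C'$ and $c'\in C'\setminus C$. Then
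\[
A+a_1,\quad A+a_2,\quad C,\quad C'
\]
form an obstruction with private elements $a_1,a_2,c,c'$, which is impossible. The same argument with $A$ and $D$ exchanged proves~\eqref{eq:DA}, because $D+a_1$ and $D+a_2$ are sides: they are the complements of $A+a_2$ and $A+a_1$.

By~\eqref{eq:sizes}, the conclusion of each implication gives the hypothesis of the other. So $C=C'$, and hence $B=B'$, as soon as one of the two hypotheses holds. In the first case, $p,q\in C\cap C'\cap A$. In the second case, $p,q,a_1,a_2\in B\cap B'$, so
\[
\#(C\cap C')=n-2t+\#(B\cap B')\ge4,
\]
and one of $A$ and $D$ contains two elements of $C\cap C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
By Lemma~\ref{lem:fork}, each pair of elements of $X$ lies in at most $11(t-1)$ forks with $t$ elements. Each such fork contains $\binom t2$ pairs. The total number of forks is therefore at most
\[
\sum_{2\le t<n/2}\frac{11(t-1)\binom n2}{\binom t2}
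=11\,n(n-1)\sum_{2\le t<n/2}\frac1t
\le 11\,n(n-1)\log\frac n2.
\]

If $A|B$ is an $x$-pair with $\#A\le\#B$, then $A$ is a side with $\#A<n/2$ and $x\in N(A)$. Since $A$ and $x$ determine $B$,
\[
\sum_{x\in X}\#\partial_x\cS\le\sum_{\substack{A\text{ a side}\\ \#A<n/2}}\#N(A).
\]
The sum on the right has at most $\#\cS$ terms. The sides with $\#A\le1$ contribute at most $n+n(n-1)=n^2$ in total. By Lemma~\ref{lem:degree}, every other term is at most $2$, except that a fork contributes $3$. So the sum is at most
\[
2\,\#\cS+n^2+11\,n(n-1)\log\frac n2.
\]
The theorem follows because $n^2\le 11\,n(n-1)\log2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $n\ge3$, and let $\cS$ be a 2-weakly compatible system of $M(n)$ splits on $n$ elements. Proposition~\ref{prop:pairs} gives $\#\partial_x\cS\ge M(n)-M(n-1)$ for every $x$. By Theorem~\ref{thm:pairs},
\[
n\bigl(M(n)-M(n-1)\bigr)\le 2M(n)+11\,n(n-1)\log n.
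\]
Rearranging and dividing by $n(n-1)(n-2)$, we get
\[
\frac{M(n)}{n(n-1)}\le\frac{M(n-1)}{(n-1)(n-2)}+\frac{11\log n}{n-2}.
\]
Since $M(2)=2$, it follows that for every $n\ge2$,
\[
\frac{M(n)}{n(n-1)}
\le 1+11\sum_{m=3}^n\frac{\log m}{m-2}
\le 1+11(1+\log n)\log n
\le 11(1+\log n)^2.
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Discussion and open problems}

The digraph $(V,E)$ that Wu and Gr\"unewald associate with $\cS$ and a root $r\in X$ has one vertex for each split and one edge for each $x$-pair with $x\ne r$. They conjecture that $\#E\le2\,\#V+O(n^2)$ \cite[Conjecture~1]{WG}. Theorem~\ref{thm:pairs} gives
\[
\#E\le 2\,\#V+O(n^2\log n),
\]
which misses the conjecture by a logarithm in the error term. That logarithm arises because we count the forks of each size separately. Is the total number of forks $O(n^2)$? A positive answer would prove the conjecture and give $M(n)=O(n^2\log n)$.

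Our argument does not decide whether $M(n)=O(n^2)$. The example in~\cite[Section~5]{WG} has quadratically many vertices and average degree $5-o(1)$, so the error term in Theorem~\ref{thm:pairs} cannot be reduced to $o(n^2)$. Removing the second logarithm would therefore take more than an improvement of that term.

\end{document}
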